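\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Invariant primes of quantized nilpotent algebras]
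{A short proof of Yakimov's theorem on invariant prime ideals of quantized nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov described the torus invariant prime ideals of the De Concini--Kac--Procesi algebra $\UU^w_-$ by means of Demazure modules, identified their poset with the Bruhat interval $W^{\leq w}$, and showed that they are generated by elements coming from the fundamental representations. He deduced this from Gorelik's classification of the primes of quantum Bruhat cell translates and from a generation theorem of Joseph. We give a direct proof that uses neither. The classification follows from one commutator argument and a dimension count, with no localization. The generators come from the tensor product rule applied to Demazure crystals.
\end{abstract}

\maketitle

\section{Introduction}

Consider the quantized enveloping algebra $\UU_q(\g)$ of a split semisimple Lie algebra $\g$ of rank $r$, where the base field $\KK$ has characteristic $0$ and $q\in\KK$ is transcendental over $\Qset$. Its generators $X_i^\pm$ generate subalgebras $\UU_\pm$, and its generators $K_i^{\pm1}$ generate a group $H$, which acts by conjugation. For an element $w$ of the Weyl group $W$, De Concini, Kac and Procesi \cite{DKP} introduced $H$-stable subalgebras $\UU^w_\pm\subseteq\UU_\pm$ that deform the enveloping algebras of $\n_\pm\cap w(\n_\mp)$.

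The subject of this paper is Yakimov's description of the $H$-invariant prime ideals of $\UU^w_-$. To state it, write $P_+$ for the set of dominant integral weights, $\om_1,\dots,\om_r$ for the fundamental weights, and $V(\la)$ for the simple module with highest weight vector $v_\la$, $\la\in P_+$. The braid group action gives the extremal vectors $T_wv_\la$ and the Demazure modules $V_w(\la)=\UU_+T_wv_\la$. Each $\eta\in V_w(\la)^*$ defines a functional $c^{w,\la}_\eta(x)=\ip{\eta}{xT_wv_\la}$ on $\UU_+$. It can be applied to the first leg of the $R$-matrix $\RR^w\in\UU^w_+\wh\otimes\,\UU^w_-$, which is recalled in \S\ref{2.2}.

\begin{theorem}\label{main}
{\rm (Yakimov) \cite[Theorem 1.1]{Y1}} For $w\in W$ and $y\in W^{\leq w}$ set
\[
I_w(y)=\{(c^{w,\la}_\eta\otimes\id)(\RR^w)\mid \la\in P_+,\ \eta\in (V_w(\la)\cap\UU_-T_yv_\la)^\perp\}.
\]

(a) The sets $I_w(y)$, $y\in W^{\leq w}$, are precisely the $H$-invariant prime ideals of $\UU^w_-$.

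(b) For $y,y'\in W^{\leq w}$, the inclusion $I_w(y)\subseteq I_w(y')$ is equivalent to $y\leq y'$. Thus $y\mapsto I_w(y)$ is an isomorphism of posets.

(c) The elements of $I_w(y)$ listed above with $\la\in\{\om_1,\dots,\om_r\}$ generate it as a right ideal.
\end{theorem}

The proof in \cite{Y1} starts from the algebra $R^+=\bigoplus_\la V(\la)^*$, inverts an Ore set, and presents $\UU^w_-$ as a quotient of the degree zero part of the localization. Parts (a) and (b) are then read off from Gorelik's description \cite{G} of the spectrum of that ring, whose strata are indexed by pairs of Weyl group elements and which builds on \cite[Chapters 9, 10]{J}. A later proof \cite{Y2}, valid whenever $q$ is not a root of unity, follows Gorelik's argument and shortens it by invoking results of Goodearl and Letzter. M\'eriaux and Cauchon \cite{MC} parametrized the invariant primes by deleting derivations; the inclusions between their ideals were found by Geiger and Yakimov \cite{GY} with the help of parts (a) and (b). Part (c) is deduced in \cite{Y1} from a theorem of Joseph \cite{J2}, which is proved by specialization. Its classical counterpart is the theorem that Schubert varieties are linearly defined \cite{KR}. Kolb \cite{Ko} gave a direct proof of Joseph's theorem for the multiples of a minuscule weight.

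We work in $R^+$ itself, with the map $\phi\colon R^+\to\UU^w_-$ given by $\RR^w$ and with a single element $c\in R^+$, the functional dual to $T_wv_\rho$, where $\rho=\om_1+\dots+\om_r$. The main step is Proposition \ref{key}: if $\xi$ commutes with $c$ up to the appropriate power of $q$, then any $H$-invariant ideal containing $\phi(\xi)$ contains the image of the whole $\UU_-$-module generated by $\xi$. A dimension count then shows that every homogeneous element of $\UU^w_-$ has such a lift $\xi$. So every $H$-invariant ideal comes from a family of $\UU_-$-submodules of the modules $V(\la)$, and for a prime ideal these are quickly seen to be opposite Demazure modules. This proves (a) and (b) from the PBW theorem, the $R$-matrix and basic properties of the modules $V(\la)$. No Ore sets, noetherianity or stratification of a spectrum are needed. For (c) we give a short proof of Joseph's theorem. The one further input is Kashiwara's theory of crystal bases, including his description of the crystal of a single Demazure module.

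Several of the ideas are due to others. Section \ref{alg} consists of known material: the map $\phi$ goes back to \cite{DP,Y1}, and Lemma \ref{Qy} to \cite[10.1.8]{J}. We include proofs of both lemmas there. The idea of proving complete primeness by passing to elements that commute with $c$ is Gorelik's \cite[\S 6]{G}; she does it by decomposing the localization under conjugation by extremal matrix coefficients. In \S\ref{3.5} we adapt Joseph's method \cite[9.3.8]{J} of producing a Weyl group element from commutation relations. That the first tensor factor governs membership in a Demazure crystal, as in \S\ref{4.2}, is familiar from initial directions of paths \cite{Li} and from keys \cite{JL}.

Throughout, ideals are two-sided unless stated otherwise, $\Nset=\{0,1,\dots\}$, and $M^\perp\subseteq V^*$ is the annihilator of a subspace $M\subseteq V$. In Theorem \ref{main} it is taken in $V_w(\la)^*$. The element $w$ is fixed from now on.

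\section{The algebras $\UU^w_-$ and $R^+$}\label{alg}

\subsection{}\label{2.1}
We use the presentation of $\UU_q(\g)$ and the braid group actions of \cite[4.3, 8.6, 8.14]{Ja}. As in \cite{Y1}, the comultiplication is opposite to that of \cite{Ja}:
\[
\De(X_i^+)=X_i^+\otimes K_i+1\otimes X_i^+,\qquad
\De(X_i^-)=X_i^-\otimes 1+K_i^{-1}\otimes X_i^-,
\]
and $\De(K_i)=K_i\otimes K_i$. Let $\al_i$ be the simple roots and $\ip{\cdot}{\cdot}$ the invariant form for which $K_i$ acts on the weight space $V(\la)_\mu$ by $q^{\ip{\al_i}{\mu}}$. Put $q_i=q^{\ip{\al_i}{\al_i}/2}$, and $K_\ga=\prod K_i^{n_i}$ for $\ga=\sum n_i\al_i$. We write $\mu\leq\nu$ if $\nu-\mu\in\sum\Nset\al_i$. The algebra $\UU_q(\g)$ is graded by the root lattice, with $\deg X_i^\pm=\pm\al_i$. Since $q$ is not a root of unity, a subspace is $H$-invariant if and only if it is graded.

\subsection{}\label{2.2}
Extend a reduced expression $w=s_{i_1}\cdots s_{i_k}$ to a reduced expression $w_\circ=s_{i_1}\cdots s_{i_N}$ of the longest element, and put
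\[
\be_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j},\qquad
X^\pm_{\be_j}=T_{i_1}\cdots T_{i_{j-1}}X^\pm_{i_j}.
\]
The root $w^{-1}\be_j$ is positive exactly when $j>k$. The ordered monomials in the $X^\pm_{\be_j}$ form a basis of $\UU_\pm$, for either the increasing or the decreasing order of the indices. Those involving only indices $j\leq k$ form a basis of the subalgebra $\UU^w_\pm$. See \cite{DKP}, \cite[8.24]{Ja} and \cite[40.2]{L}.

The $R$-matrix $\RR^w$ is the canonical element of the Hopf pairing between $\UU^w_+$ and $\UU^w_-$, as in \cite[\S 3.6]{Y1}. Explicitly,
\[
\RR^w=\RR_1\RR_2\cdots\RR_k,\qquad
\RR_j=\sum_{n\geq0}q_{i_j}^{n(n-1)/2}\,\frac{(q_{i_j}-q_{i_j}^{-1})^n}{[n]_{q_{i_j}}!}\,
(X^+_{\be_j})^n\otimes(X^-_{\be_j})^n.
\]
(The product displayed in \cite[\S 2.4]{Y1} must be read with this order and these constants to give the canonical element.) We write
\[
\RR=\RR^{w_\circ}=\sum_{a\in\Nset^N}E_a\otimes F_a,\qquad
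F_a=(X^-_{\be_1})^{a_1}\cdots(X^-_{\be_N})^{a_N}.
\]
Here $E_a$ is a nonzero multiple of $(X^+_{\be_1})^{a_1}\cdots(X^+_{\be_N})^{a_N}$ and has degree $|a|=\sum a_j\be_j$. The terms with $a\in\Nset^k\times\{0\}$ add up to $\RR^w$.

We need the two standard properties of $\RR$; see \cite[Chapter 7 and 8.30]{Ja}, in whose notation $\RR$ is the flip of $\Theta^{-1}$. The first is
\begin{equation}\label{hex}
(\De\otimes\id)(\RR)=\sum_{a,b}E_a\otimes K_{|a|}E_b\otimes F_aF_b.
\end{equation}
For the second, let $D$ act on $V(\la)_\mu\otimes V(\la')_{\mu'}$ by $q^{\ip{\mu}{\mu'}-\ip{\la}{\la'}}$. Then
\begin{equation}\label{braid}
\mathrm{flip}\circ D\circ\RR\colon V(\la)\otimes V(\la')\to V(\la')\otimes V(\la)
\end{equation}
is a module homomorphism. It sends $v_\la\otimes v_{\la'}$ to $v_{\la'}\otimes v_\la$.

\subsection{}\label{2.3}
Let $\iota\colon V(\la+\la')\to V(\la)\otimes V(\la')$ be the embedding with $\iota(v_{\la+\la'})=v_\la\otimes v_{\la'}$. For all $y\in W$,
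\begin{equation}\label{ext}
\iota(T_yv_{\la+\la'})=T_yv_\la\otimes T_yv_{\la'}.
\end{equation}
This follows by induction on the length of $y$ from the rank one identity $T_i(v\otimes v')=T_iv\otimes T_iv'$ for weight vectors killed by $X_i^+$.

The space $R^+=\bigoplus_{\la\in P_+}V(\la)^*$ is an algebra with product $\xi\eta=(\xi\otimes\eta)\circ\iota$. It carries the right action $\ip{\xi.u}{v}=\ip{\xi}{uv}$ of $\UU_q(\g)$, and
\[
(\xi\eta).u=\sum(\xi.u_{(1)})(\eta.u_{(2)}).
\]
We call $\xi\in V(\la)^*$ \emph{homogeneous of degree} $(\la,\mu)$ if it vanishes on all weight spaces other than $V(\la)_\mu$. This is an algebra grading, and acting by an element of degree $\ga$ changes $\mu$ to $\mu-\ga$. Since the map \eqref{braid} intertwines the two embeddings $\iota$, elements $\xi,\eta$ of degrees $(\la,\mu)$, $(\la',\mu')$ satisfy
\begin{equation}\label{comm}
\eta\xi=q^{\ip{\mu}{\mu'}-\ip{\la}{\la'}}\sum_a(\xi.E_a)(\eta.F_a).
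\end{equation}
Let $c_y^\la$ be the element of degree $(\la,y\la)$ with $\ip{c_y^\la}{T_yv_\la}=1$. Extremal weight spaces are lines, so \eqref{ext} gives $c_y^\la c_y^{\la'}=c_y^{\la+\la'}$.

\subsection{}\label{2.4}
For $y\in W$ put
\[
V^y(\la)=\UU_-T_yv_\la,\qquad Q(y)=\bigoplus_{\la\in P_+}V^y(\la)^\perp\subseteq R^+.
\]
Recall that the Bruhat order describes the inclusions of Demazure modules \cite[4.4.5]{J}: if $y\leq z$ then $V^z(\la)\subseteq V^y(\la)$ for all $\la$, and this inclusion for one regular $\la$ implies $y\leq z$. Hence
\begin{equation}\label{bruhat}
\begin{aligned}
y\leq z&\ \Longrightarrow\ Q(y)\subseteq Q(z)\ \text{ and }\ c_z^\la\notin Q(y)\text{ for all }\la,\\
y\not\leq z&\ \Longrightarrow\ c_z^\rho\in Q(y).
\end{aligned}
\end{equation}

\begin{lemma}\label{Qy}
The subspace $Q(y)$ is a $\UU_-$-stable homogeneous ideal. If $\xi,\eta\notin Q(y)$ are homogeneous, then $\xi\eta\notin Q(y)$.
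\end{lemma}

\begin{proof}
By \eqref{ext}, $\iota(V^y(\la+\la'))\subseteq V^y(\la)\otimes V^y(\la')$, which gives the first claim. Suppose that the second fails for $\xi,\eta$ of degrees $(\la,\mu)$, $(\la',\mu')$, with $\mu+\mu'$ maximal for these $\la,\la'$. Fix $i$, and take the largest $m,n$ for which $\xi'=\xi.(X_i^-)^m$ and $\eta'=\eta.(X_i^-)^n$ are not in $Q(y)$. By the $q$-Leibniz rule, $(\xi\eta).(X_i^-)^{m+n}$ is congruent modulo $Q(y)$ to a nonzero multiple of $\xi'\eta'$. So $\xi'\eta'\in Q(y)$, and maximality forces $m=n=0$. Thus $\xi$ vanishes on $\sum_iX_i^-V^y(\la)$ but not on $V^y(\la)$, whence $\ip{\xi}{T_yv_\la}\neq0$. The same holds for $\eta$, and \eqref{ext} shows that $\xi\eta\notin Q(y)$, a contradiction.
\end{proof}

\subsection{}\label{2.5}
Define a linear map $\phi\colon R^+\to\UU_-$ by
\[
\phi(\xi)=\sum_a\ip{\xi}{E_aT_wv_\la}F_a,\qquad \xi\in V(\la)^*.
\]
For $j>k$ we have $X^+_{\be_j}T_wv_\la=0$, because $\la+w^{-1}\be_j$ is not a weight of $V(\la)$. So only the terms of $\RR^w$ contribute, and
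\begin{equation}\label{phiR}
\phi(\xi)=(c^{w,\la}_\eta\otimes\id)(\RR^w)\in\UU^w_-,\qquad\text{where }\eta=\xi|_{V_w(\la)}.
\end{equation}
If $\xi$ has degree $(\la,w\la+\ga)$, then $\phi(\xi)$ has degree $-\ga$. Also $\phi(c_w^\la)=1$.

\begin{lemma}\label{phi}
(a) If $\xi,\eta$ have degrees $(\la,w\la+\ga)$ and $(\la',\mu')$, then
\[
\phi(\xi\eta)=q^{\ip{\ga}{\mu'}}\phi(\xi)\phi(\eta).
\]

(b) Every homogeneous element of $\UU^w_-$ is the image of a homogeneous element of $R^+$.

(c) For $y\leq w$ we have $I_w(y)=\bigcup_\la\phi(V^y(\la)^\perp)=\phi(Q(y))$, and this is a graded ideal of $\UU^w_-$.
\end{lemma}

\begin{proof}
(a) By \eqref{hex} and \eqref{ext},
\[
\phi(\xi\eta)=\sum_{a,b}\ip{\xi}{E_aT_wv_\la}\ip{\eta}{K_{|a|}E_bT_wv_{\la'}}F_aF_b,
\]
and only the terms with $|a|=\ga$ survive.

(b) For $j\leq k$,
\[
T_w^{-1}X^+_{\be_j}=-T_{i_k}^{-1}\cdots T_{i_{j+1}}^{-1}(K_{i_j}^{-1}X^-_{i_j})\in\UU_-K_{w^{-1}\be_j}.
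\]
Let $a$ range over the elements of $\Nset^k\times\{0\}$ with $|a|=\ga$. Then $T_w^{-1}E_a=u_aK_{w^{-1}\ga}$ for linearly independent $u_a\in\UU_-$. If $\la$ is a large multiple of $\rho$, then $V(\la)$ agrees with the Verma module in weight $\la+w^{-1}\ga$, so the vectors $u_av_\la$ are independent. Hence the vectors $E_aT_wv_\la$ are independent, and we may prescribe the values of $\xi$ on them.

(c) The functionals on $V_w(\la)$ that vanish on $V_w(\la)\cap V^y(\la)$ are exactly the restrictions of the elements of $V^y(\la)^\perp$. With \eqref{phiR} this gives the first equality. The union is directed since $\phi(c_w^\nu\xi)=\phi(\xi)$, which gives the second. By (a) and (b), the image of a homogeneous ideal is a graded ideal.
\end{proof}

\section{The $H$-invariant primes of $\UU^w_-$}\label{primes}

\subsection{}\label{3.1}
Put $c=c_w^\rho$. For $\xi$ of degree $(\la,w\la+\ga)$ define the $q$-commutator
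\[
\de(\xi)=\xi c-q^{\ip{\ga}{w\rho}}c\,\xi .
\]
Then $\phi(\de(\xi))=0$ by Lemma \ref{phi}(a). It is immediate that $\de$ preserves homogeneous ideals, that $\de(c_w^\nu\xi)=c_w^\nu\de(\xi)$, and that $\de(\xi)=\de(\eta)=0$ implies $\de(\xi\eta)=0$. Moreover,
\begin{equation}\label{decy}
\de(c_y^\rho)\in Q(y)\qquad\text{for all }y\in W.
\end{equation}
This is \eqref{comm} for $\eta=c_y^\rho$ and $\xi=c$, since $c_y^\rho.F_a\in Q(y)$ for $a\neq0$.

\subsection{}\label{3.2}
The whole classification rests on the next statement.

\begin{proposition}\label{key}
Let $I$ be a graded ideal of $\UU^w_-$, and let $\xi\in R^+$ be homogeneous with $\de(\xi)=0$. If $\phi(\xi)\in I$, then $\phi(\xi.u)\in I$ for all $u\in\UU_-$. In particular, if $\phi(\xi)=0$ then $\xi=0$.
\end{proposition}

\begin{proof}
Let $\xi$ have degree $(\la,w\la+\ga)$. We may assume that $u=(X^-_{\be_N})^{n_N}\cdots(X^-_{\be_1})^{n_1}$ has degree $-\be\neq0$ and, by induction, that the claim holds in all degrees $-\be'$ with $\be'<\be$. Congruences below are modulo $I$.

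\emph{Case 1: $u=u'X^-_{\be_j}$ with $j\leq k$.} Put $\eta=\xi.u'$. By Lemma \ref{phi}(b) there is $\zeta$, of some degree $(\nu,w\nu+\be_j)$, with $\phi(\zeta)=X^-_{\be_j}$. By induction $\phi(\eta)\equiv0$, so $\phi(\eta\zeta)\equiv0$, and \eqref{comm} gives
\[
\sum_a\phi\big((\zeta.E_a)(\eta.F_a)\big)\equiv0.
\]
Apply Lemma \ref{phi}(a) to each term. The factor $\phi(\zeta.E_a)\in\UU_-$ has degree $|a|-\be_j$, so it vanishes unless $|a|\leq\be_j$. If $|a|<\be_j$, then $\phi(\eta.F_a)\equiv0$ by induction. What remains is
\[
0\equiv\sum_{|a|=\be_j}\ip{\zeta}{E_aT_wv_\nu}\,\phi(\eta.F_a)=\phi\big(\eta.\phi(\zeta)\big)=\phi(\xi.u).
\]

\emph{Case 2: $n_1=\dots=n_k=0$.} Now $w^{-1}\be$ is a nonempty sum of positive roots, so $\ip{\be}{w\rho}>0$. We have
\[
\De(u)\in u\otimes1+K_{-\be}\otimes u+\sum_{0<\be'<\be}(\UU_-)_{\be'-\be}K_{-\be'}\otimes(\UU_-)_{-\be'} .
\]
By induction, only the terms in which all of $u$ acts on $\xi$ contribute to $\phi(\de(\xi).u)$ modulo $I$. Therefore
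\begin{align*}
0=\phi(\de(\xi).u)&\equiv\phi\big((\xi.u)c\big)-q^{\ip{\ga}{w\rho}}\phi\big((c.K_{-\be})(\xi.u)\big)\\
&=q^{\ip{\ga}{w\rho}}\big(q^{\ip{\be}{w\rho}}-q^{-\ip{\be}{w\rho}}\big)\phi(\xi.u).
\end{align*}
The scalar is nonzero, so $\phi(\xi.u)\in I$.

For the last assertion take $I=0$. The equality $\phi(\xi.\UU_-)=0$ says that $\xi$ vanishes on $\UU_-\UU_+T_wv_\la=V(\la)$.
\end{proof}

\subsection{}\label{3.3}
Next we show that the kernel of $\de$ is large.

\begin{lemma}\label{lift}
Let $Q$ be a homogeneous ideal of $R^+$, and let $\xi$ be homogeneous with $\de(\xi)\in Q$. Then for some $n\in\Nset$ there is a homogeneous $\xi'\in c^n\xi+Q$ with $\de(\xi')=0$ and $\phi(\xi')=\phi(\xi)$.
\end{lemma}

\begin{proof}
Let $\xi$ have degree $(\la,w\la+\ga)$, and put $\la_n=\la+n\rho$. Let $Z_n$ be the space of elements of $Q\cap\ker\phi$ of degree $(\la_n,w\la_n+\ga)$. The map $\de\colon Z_n\to Z_{n+1}$ is injective by Proposition \ref{key}. Since weight multiplicities are $W$-invariant,
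\[
\dim Z_n\leq\dim V(\la_n)_{\la_n+w^{-1}\ga}\leq\dim(\UU_-)_{w^{-1}\ga}.
\]
This bound does not depend on $n$, so $\de(Z_n)=Z_{n+1}$ for some $n$. As $\de(c^n\xi)=c^n\de(\xi)\in Z_{n+1}$, there is $\eta\in Z_n$ with $\de(\eta)=\de(c^n\xi)$. Take $\xi'=c^n\xi-\eta$.
\end{proof}

\begin{corollary}\label{cor}
(a) Every homogeneous element of $\UU^w_-$ equals $\phi(\xi)$ for some homogeneous $\xi$ with $\de(\xi)=0$.

(b) Let $y\leq w$ and let $\xi$ be homogeneous. If $\de(\xi)\in Q(y)$ and $\phi(\xi)\in I_w(y)$, then $\xi\in Q(y)$.
\end{corollary}

\begin{proof}
(a) Combine Lemma \ref{phi}(b) with Lemma \ref{lift} for $Q=R^+$.

(b) Let $\xi$ have degree $(\la,w\la+\ga)$. By Lemma \ref{phi}(c), $\phi(\xi)=\phi(\eta)$ for an element $\eta\in Q(y)$ of some degree $(\nu,w\nu+\ga)$. Then $\zeta=c_w^\nu\xi-c_w^\la\eta$ is homogeneous, $\phi(\zeta)=0$ and $\de(\zeta)\in Q(y)$. Lemma \ref{lift} gives an element of $c^n\zeta+Q(y)$ killed by both $\de$ and $\phi$, and this element is zero by Proposition \ref{key}. Hence $c_w^{n\rho+\nu}\xi\in Q(y)$. By \eqref{bruhat} and Lemma \ref{Qy}, $\xi\in Q(y)$.
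\end{proof}

\subsection{}\label{3.4}
We now prove that the ideals $I_w(y)$, $y\leq w$, are prime, and prove Theorem \ref{main}(b). By \eqref{decy} and Corollary \ref{cor}(b),
\begin{equation}\label{sep}
\phi(c_y^\rho)\notin I_w(y),
\end{equation}
so $I_w(y)$ is proper. Suppose that $x,x'\in\UU^w_-$ are homogeneous and $xx'\in I_w(y)$. Lift them to homogeneous elements $\xi,\xi'$ killed by $\de$. Then $\de(\xi\xi')=0$ and $\phi(\xi\xi')\in I_w(y)$, so $\xi\xi'\in Q(y)$ by Corollary \ref{cor}(b). By Lemma \ref{Qy}, one of $x,x'$ lies in $I_w(y)$. Comparing leading terms for a total group order on the root lattice, we conclude that $\UU^w_-/I_w(y)$ is a domain.

Let $y,y'\leq w$. If $y\leq y'$, then $I_w(y)\subseteq I_w(y')$ by \eqref{bruhat}. Otherwise $\phi(c_{y'}^\rho)$ lies in $I_w(y)$ by \eqref{bruhat}, but not in $I_w(y')$ by \eqref{sep}. \qed

\subsection{}\label{3.5}
To finish the proof of Theorem \ref{main}(a), let $I$ be any graded prime ideal of $\UU^w_-$. Define subspaces $M_\la\subseteq V(\la)$ by
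\[
M_\la^\perp=\{\xi\in V(\la)^*\mid\phi(\xi.\UU_-)\subseteq I\}.
\]
Each $M_\la$ is a $\UU_-$-submodule spanned by weight vectors. It is nonzero because $\phi(c_w^\la)=1\notin I$. By Corollary \ref{cor}(a) and Proposition \ref{key},
\begin{equation}\label{recover}
I=\sum_\la\phi(M_\la^\perp).
\end{equation}

Call a homogeneous $\eta\in R^+$ \emph{singular} if $\phi(\eta)\notin I$ and $\phi(\eta.F_a)\in I$ for all $a\neq0$. For each weight $\mu$ of the nonzero space $M_\la/\sum_iX_i^-M_\la$ there is a singular element of degree $(\la,\mu)$: take a functional of this degree that vanishes on $\sum_iX_i^-M_\la$ but not on $M_\la$.

If $\eta$ is singular of degree $(\la',\mu')$, then \eqref{comm} gives
\begin{equation}\label{normal}
\phi(\eta\xi)\equiv q^{\ip{\mu}{\mu'}-\ip{\la}{\la'}}\phi(\xi\eta)\pmod I
\end{equation}
for every $\xi$ of degree $(\la,\mu)$. By Lemma \ref{phi}, the image of $\phi(\eta)$ in the prime ring $\UU^w_-/I$ is a nonzero normal element, so it is not a zero divisor. If $\xi$ is singular too, then $\phi(\eta\xi)\notin I$, and \eqref{normal} also holds with $\xi$ and $\eta$ interchanged. Since $q$ is not a root of unity, the degrees of any two singular elements satisfy
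\[
\ip{\mu}{\mu'}=\ip{\la}{\la'}.
\]

Fix a singular $\eta$ with $\la'=\rho$. Taking $\xi=\eta$, we see that the weight $\mu'$ of $V(\rho)$ has the same length as $\rho$, so $\mu'=y\rho$ for some $y\in W$. For every singular element of degree $(\la,\mu)$ we now have $\ip{\la-y^{-1}\mu}{\rho}=0$. As $y^{-1}\mu\leq\la$, this forces $\mu=y\la$. Thus $y\la$ is the only weight of $M_\la/\sum_iX_i^-M_\la$. So $M_\la$ is generated by $T_yv_\la$, that is, $M_\la=V^y(\la)$ for all $\la$. By \eqref{recover}, $I=\phi(Q(y))$. Finally $c\notin Q(y)$, since $\phi(c)=1$. Hence $y\leq w$ by \eqref{bruhat}, and $I=I_w(y)$. \qed

\section{Generating sets of the ideals $I_w(y)$}\label{gen}

\subsection{}\label{4.1}
In this subsection $\KK=\Qset(q)$. We recall the facts on crystal bases that we need. The elements
\[
e_i=K_iX_i^-,\qquad f_i=X_i^+K_i^{-1},\qquad t_i=K_i^{-1}
\]
satisfy the same relations as $X_i^+,X_i^-,K_i$, and their coproducts are those used by Kashiwara \cite{K1}:
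\[
\De(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad \De(f_i)=f_i\otimes1+t_i\otimes f_i .
\]
We take crystal bases at $q=0$ with respect to these generators. For them, $V(\la)$ has highest weight $\la^*=-w_\circ\la$ and highest weight vector $T_{w_\circ}v_\la$, and $V^y(\la)$ is the ordinary Demazure module attached to $yw_\circ$.

Let $(L(\la),B(\la))$ be the crystal basis of $V(\la)$ generated from $T_{w_\circ}v_\la$ by the operators $\tf_j$, and let $b_\la\in B(\la)$ be the class of that vector. Write $\varepsilon_j(b)$ and $\varphi_j(b)$ for the largest powers of $\te_j$ and $\tf_j$ that do not kill $b$, and put $\te_j^{\max}b=\te_j^{\,\varepsilon_j(b)}b$. By \cite[Theorem 1]{K1}, a tensor product of crystal bases is a crystal basis, with the following rule:
\begin{equation}\label{rule}
\begin{aligned}
&\tf_j\text{ acts on }b\otimes b'\text{ through }b\text{ if }\varphi_j(b)>\varepsilon_j(b'),\text{ and through }b'\text{ otherwise;}\\
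&\te_j\text{ acts on }b\otimes b'\text{ through }b\text{ if }\varphi_j(b)\geq\varepsilon_j(b'),\text{ and through }b'\text{ otherwise.}
\end{aligned}
\end{equation}
By \eqref{ext}, $\iota$ maps $L(\la+\la')$ into $L(\la)\otimes L(\la')$. It induces an embedding $B(\la+\la')\to B(\la)\otimes B(\la')$ that commutes with all $\te_j$ and $\tf_j$.

For a subspace $M$ of a module with crystal lattice $L$, let $\ol M$ be the image of $M\cap L$ in $L/qL$. Then $\dim_\Qset\ol M=\dim M$, because $L$ is a lattice over a discrete valuation ring.

\begin{theorem}\label{kash}
{\rm (Kashiwara) \cite[Proposition 3.2.3]{K2}} For every reduced expression $z=s_{j_1}\cdots s_{j_l}$, the set
\[
B_z(\la)=\{\tf_{j_1}^{\,n_1}\cdots\tf_{j_l}^{\,n_l}b_\la\mid n_1,\dots,n_l\in\Nset\}\setminus\{0\}
\]
is a basis of $\ol{V^{zw_\circ}(\la)}$, and $B_z(\la)\cup\{0\}$ is stable under all $\te_j$.
\end{theorem}

It follows that $b\in B_z(\la)$ if and only if $\te_{j_1}^{\max}b\in B_{s_{j_1}z}(\la)$. Given $y$, take $z=yw_\circ$ and put $\mathbf e=\te_{j_l}^{\max}\cdots\te_{j_1}^{\max}$. By induction on $l$,
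\begin{equation}\label{dem}
\ol{V^y(\la)}=\Span_\Qset\{b\in B(\la)\mid\mathbf e(b)=b_\la\}\qquad\text{for all }\la\in P_+ .
\end{equation}

\subsection{}\label{4.2}
The following statement is due to Joseph \cite[Th\'eor\`eme 3]{J2}. We derive it from \eqref{rule} and \eqref{dem}.

\begin{theorem}\label{lin}
For all $y\in W$ we have $Q(y)=\sum_{i=1}^rV^y(\om_i)^\perp R^+$.
\end{theorem}

\begin{proof}
Both sides are defined over $\Qset(q)$, so we may assume that $\KK=\Qset(q)$. Fix $\nu\in P_+$ and let $S=\{i\mid\nu-\om_i\in P_+\}$. For $i\in S$ and $b\in B(\nu)$, let $p_i(b)$ be the first factor of the image of $b$ in $B(\om_i)\otimes B(\nu-\om_i)$. The maps $p_i$ have two properties.

(i) \emph{Each $p_i$ commutes with each $\te_j^{\max}$, hence with $\mathbf e$.} Indeed, by \eqref{rule}, $p_i(\te_j^{\max}b)$ is obtained from $p_i(b)$ by a power of $\te_j$, and if $\te_j$ kills a tensor then it kills its first factor.

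(ii) \emph{If $b\neq b_\nu$, then $p_i(b)\neq b_{\om_i}$ for some $i\in S$.} Indeed, $b$ is obtained from some $\tf_jb_\nu\neq0$ by lowering operators. Then $\ip{\nu^*}{\al_j}>0$, so the index $i$ with $\om_i^*=\om_j$ lies in $S$. By \eqref{rule}, $p_i(\tf_jb_\nu)=\tf_jb_{\om_i}$, and further lowering operators cannot bring the first factor back to $b_{\om_i}$.

The right hand side of the theorem is contained in $Q(y)$. Its component in $V(\nu)^*$ is $M^\perp$, where
\[
M=\{v\in V(\nu)\mid\iota(v)\in V^y(\om_i)\otimes V(\nu-\om_i)\text{ for all }i\in S\}.
\]
So $M\supseteq V^y(\nu)$, and it suffices to show that $\ol M\subseteq\ol{V^y(\nu)}$. Let $b\in B(\nu)$ occur with nonzero coefficient in an element of $\ol M$. For $i\in S$, the map induced by $\iota$ is injective on $B(\nu)$ and sends $\ol M$ into $\ol{V^y(\om_i)}\otimes\ol{V(\nu-\om_i)}$. Hence $\mathbf e(p_i(b))=b_{\om_i}$ by \eqref{dem}. By (i), $p_i(\mathbf e(b))=b_{\om_i}$ for all $i\in S$. By (ii), $\mathbf e(b)=b_\nu$, so $b\in\ol{V^y(\nu)}$ by \eqref{dem}.
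\end{proof}

Applying $\phi$ and using Lemma \ref{phi}, we obtain, for all $y\leq w$,
\[
I_w(y)=\sum_{i=1}^r\phi\big(V^y(\om_i)^\perp\big)\,\UU^w_- .
\]
As noted in the proof of Lemma \ref{phi}(c), $\phi(V^y(\om_i)^\perp)$ consists of the elements $(c^{w,\om_i}_\eta\otimes\id)(\RR^w)$ with $\eta\in(V_w(\om_i)\cap\UU_-T_yv_{\om_i})^\perp$. This proves part (c) and completes the proof of Theorem \ref{main}. \qed

\end{document}
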